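\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\x{{\bf x}}
\def\ba{{\bf a}}
\def\bp{{\bf p}}
\def\bq{{\bf q}}
\def\bu{{\bf u}}
\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Positivity of generalized Jacobi-Stirling numbers]{Hankel and Toeplitz positivity of\\ generalized Jacobi-Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong log-convexity of the Jacobi-Stirling polynomials, due to Lin and Zeng, is a statement about Hankel minors of order two. We study minors of all orders for the triangle $S(n,k)=h_{n-k}(w_0,\ldots,w_k)$ with general weights. If the increments of the weights form a Hausdorff moment sequence and $\{a_k\}$ is any Stieltjes moment sequence, we prove that all the Hankel determinants of
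$$\biggl\{\sum_{k=0}^nS(n,k)a_ky^k\biggr\}_{n\geq0}$$
have nonnegative coefficients. The proof rests on a positive semidefiniteness property of the linearization coefficients of Newton polynomials. For weights of subexponential growth our condition is also necessary. For the Jacobi-Stirling polynomials, coefficientwise positivity fails at order three, and the Stieltjes moment property holds exactly up to a threshold given by the first zero of a Bessel function. Finally, we give a partial answer to a question of Lin and Zeng on P\'olya frequency properties of the rows.
\end{abstract}

\maketitle

\section{Introduction}

Given \emph{weights} $w_0,w_1,w_2,\ldots$, consider the triangle
\begin{equation}\label{eq:S}
S(n,k)=S(n-1,k-1)+w_kS(n-1,k),\qquad S(0,k)=\delta_{0,k}.
\end{equation}
Equivalently, $S(n,k)=h_{n-k}(w_0,\ldots,w_k)$, where $h_j$ is the complete homogeneous symmetric function. The choice $w_k=k$ gives the Stirling numbers of the second kind, and $w_k=k(k+z)$ gives the \emph{Jacobi-Stirling numbers} $\JS(n,k;z)$, see \cite{AEGL,Mo}. The latter include the central factorial numbers ($z=0$) and the Legendre-Stirling numbers ($z=1$). Throughout the paper we write
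$$m_k=w_{k+1}-w_k,\qquad B_n(y)=\sum_{k=0}^nS(n,k)y^k .$$

Lin and Zeng \cite{LZ}, building on Sagan \cite{Sa} and on Chen, Wang and Yang \cite{CWY}, proved that the polynomials $\sum_k\JS(n,k;z)y^k$ are strongly $\{z,y\}$-log-convex. They also proved that the rows of $\JS(n,k;z-1)$ are strongly $z$-log-concave. These theorems concern the minors of order two of a Hankel matrix and of a Toeplitz matrix. Minors of higher order have since been treated by continued fractions and production matrices \cite{PSZ}, which Zhu \cite{Zhu24} applied to certain reweighted Jacobi-Stirling triangles. More recently, Zhu \cite{Zhu26} determined when the coefficients of an exponential generating function $e^{yK(t)}$ form a coefficientwise Hankel-totally positive sequence. With general weights, the triangle \eqref{eq:S} does not have such a generating function.

We fix some terminology. Let $\x$ be a finite, possibly empty, set of indeterminates, and let $\R_+[\x]$ be the set of polynomials with nonnegative coefficients. A matrix is \emph{$\x$-totally positive} ($\x$-TP) if all its minors lie in $\R_+[\x]$. A sequence $\{f_k\}_{k\ge0}$ is an \emph{$\x$-P\'olya frequency} ($\x$-PF) sequence if the matrix $(f_{i-j})_{i,j\geq0}$ is $\x$-TP. Finite sequences are extended by zeros. A real sequence $\{a_k\}_{k\ge0}$ is a \emph{Stieltjes moment sequence} if $a_k=\int_0^\infty t^k\,d\sigma(t)$ for a positive measure $\sigma$. By Stieltjes' theorem, this holds if and only if $(a_{i+j})$ and $(a_{i+j+1})$ are positive semidefinite.

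We call the weights \emph{$\x$-Bernstein} if $w_0=0$ and
\begin{equation}\label{eq:bern}
m_k=\sum_\gamma\x^\gamma\int_0^1u^k\,d\nu_\gamma(u)\qquad(k\geq0),
\end{equation}
where the sum is finite and each $\nu_\gamma$ is a finite positive measure on $[0,1]$. If $\x$ is empty, we simply say \emph{Bernstein}. Examples are
$$k,\qquad \frac{1-q^k}{1-q}\ \ (0\le q<1),\qquad k^\eta\ \ (0<\eta\le1),\qquad 1+\frac12+\cdots+\frac1k .$$
Any linear combination of these with coefficients in $\R_+[\x]$ is $\x$-Bernstein.

For a real sequence $\ba=\{a_k\}_{k\geq0}$ and $d\in\N$, put
$$B_n^{(d)}(y;\ba)=\sum_{k=0}^nh_{n-k}(w_d,\ldots,w_{d+k})\,a_ky^k .$$
We omit $d$ if $d=0$, and we omit $\ba$ if every $a_k$ equals $1$. The \emph{width} of a minor with rows $i_1<\cdots<i_r$ and columns $j_1<\cdots<j_r$, numbered from $0$, is $i_r+j_r-2(r-1)$. The following is our main result.

\begin{theorem}\label{th:main}
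Let the weights be $\x$-Bernstein and let $\ba$ be a Stieltjes moment sequence.
\begin{itemize}
\item[(i)] For each $d\in\N$, every minor of $\bigl(B^{(d)}_{i+j}(y;\ba)\bigr)_{i,j\geq0}$ of width at most $d$, whatever its order, lies in $\R_+[\x,y]$.
\item[(ii)] For all $r\geq1$ and $n\in\{0,1,2\}$,
$$\det\bigl(B_{n+i+j}(y;\ba)\bigr)_{0\le i,j<r}\in\R_+[\x,y].$$
\end{itemize}
\end{theorem}

As far as we know, part (ii) is new even for the ordinary Stirling numbers, since $\ba$ is arbitrary. The next theorem shows that the hypothesis on the weights is the right one.

\begin{theorem}\label{th:class}
Let the weights be real, with $w_0=0$ and $\limsup|w_k|^{1/k}\le1$. The following are equivalent.
\begin{itemize}
\item[(i)] The weights are Bernstein.
\item[(ii)] For every Stieltjes moment sequence $\ba$, all $r\geq1$ and $n\in\{0,1\}$, we have $\det(B_{n+i+j}(y;\ba))_{0\le i,j<r}\in\R_+[y]$.
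\item[(iii)] $\{B_n(y)\}_{n\geq0}$ is a Stieltjes moment sequence for every $y\geq0$.
\item[(iv)] $\{B_n(y)\}_{n\geq0}$ is a Stieltjes moment sequence for an unbounded set of $y>0$.
\end{itemize}
\end{theorem}

For instance, the weights $k^\eta$ with $\eta>0$ have these properties if and only if $\eta\le1$. Bernstein functions are known to produce moment sequences through the products $w_1w_2\cdots w_n$, see \cite{BD}. At order three, neither a growth condition nor a restriction on the width is needed.

\begin{theorem}\label{th:three}
Let $0=w_0\le w_1\le\cdots$ be real. All the minors of order at most three of $(B_{i+j}(y))_{i,j\geq0}$ lie in $\R_+[y]$ if and only if $m_km_{k+2}\geq m_{k+1}^2$ for all $k\ge0$.
\end{theorem}

For the Jacobi-Stirling numbers we have $m_k=2k+1+z$, so $m_km_{k+2}-m_{k+1}^2=-4$. Hence the log-convexity theorem of \cite{LZ} does not extend to order three, for any $z\geq-1$. What survives at all orders can be described exactly. Let $j_{\nu,k}$ be the $k$-th positive zero of the Bessel function $J_\nu$.

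\begin{theorem}\label{th:bessel}
Let $z>-1$ and $y\geq0$. Then $\{\sum_{k=0}^n\JS(n,k;z)y^k\}_{n\geq0}$ is a Stieltjes moment sequence if and only if $y\le j_{z,1}^2/4$.
\end{theorem}

We now turn to Toeplitz minors. In \cite[Section~3]{LZ} it is asked whether each row of $\JS(n,k;z-1)$ is a $z$-PF sequence. We prove the corresponding property for a three-parameter family of quadratic weights.

\begin{theorem}\label{th:PF}
Let $w_k=(\alpha+k\delta)(\beta+k\delta)$, where $\alpha$, $\beta$, $\delta+\alpha-\beta$ and $\delta+\beta-\alpha$ belong to $\R_+[\x]$. Then each row $\{S(n,k)\}_{k=0}^n$ is an $\x$-PF sequence, and the reversed triangle $(S(n,n-k))_{n,k\geq0}$ is $\x$-TP.
\end{theorem}

\begin{corollary}\label{cor:PF}
\begin{itemize}
\item[(i)] For $w_k=(k+z)^2$ and for $w_k=(k+z)(k+z+1)$, every row is a $z$-PF sequence.
\item[(ii)] Let $z=(x_1-x_2)/(x_1+x_2)$. For each $n$, the sequence
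$$\{(x_1+x_2)^{2(n-k)}\JS(n,k;z)\}_{k=0}^n$$
is an $\{x_1,x_2\}$-PF sequence.
\item[(iii)] For real $-1\le z\le1$, the matrix $(\JS(n,n-k;z))_{n,k\geq0}$ is totally positive.
\end{itemize}
\end{corollary}

Part (iii) covers the reversed Legendre-Stirling and central factorial triangles. The analogous result for the reversed Stirling triangle is due to Chen, Deb, Dyachenko, Gilmore and Sokal \cite{CDDGS}.

\begin{remark}
These results fall short of a complete solution in three respects. Theorem~\ref{th:main} reaches every order but not every minor. Corollary~\ref{cor:PF}~(ii) is a coefficientwise statement attached to the interval $[-1,1]$, and it does not settle the question of Lin and Zeng as posed. Finally, we make no progress on Sokal's conjecture for the Graham--Knuth--Patashnik recurrence \cite{SS,Salas}, which contains the all-order version of the theorem of \cite{LZ} on generalized Ramanujan polynomials.
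\end{remark}

In Section~\ref{sec:lin} we give a rook formula for the linearization coefficients of Newton polynomials and prove that they form positive semidefinite matrices. Section~\ref{sec:hankel} contains the proofs of Theorems~\ref{th:main}--\ref{th:three}. We prove Theorem~\ref{th:bessel} in Section~\ref{sec:bessel} and Theorem~\ref{th:PF} in Section~\ref{sec:PF}.

\section{Linearization coefficients of Newton polynomials}\label{sec:lin}

Let $N_k(\xi)=(\xi-w_0)\cdots(\xi-w_{k-1})$, with $N_0=1$. Since $\xi N_k=N_{k+1}+w_kN_k$, recurrence \eqref{eq:S} gives
\begin{equation}\label{eq:newton}
\xi^n=\sum_{k=0}^nS(n,k)N_k(\xi).
\end{equation}
Define the \emph{linearization coefficients} $c_l(i,j)$ by
\begin{equation}\label{eq:lin}
N_i(\xi)N_j(\xi)=\sum_{l\geq0}c_l(i,j)N_{i+j-l}(\xi).
\end{equation}
They are the one-variable case of the structure constants of factorial Schur functions \cite{MS}. We need a formula for them that is symmetric in $i$ and $j$.

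A \emph{rook placement} is a set $P\subset\N^2$ in which no two points share a coordinate. For $(p,q)\in P$, let $\sw(p,q)$ be the number of points $(p',q')\in P$ with $p'<p$ and $q'<q$.

\begin{lemma}\label{le:rook}
For arbitrary weights,
\begin{equation}\label{eq:rook}
c_l(i,j)=\sum_P\ \prod_{(p,q)\in P}m_{p+q-\sw(p,q)},
\end{equation}
where $P$ ranges over the placements of $l$ rooks in $\{0,\ldots,i-1\}\times\{0,\ldots,j-1\}$. In particular, $c_l(i,j)=0$ for $l>\min(i,j)$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Multiplying \eqref{eq:lin} by $\xi-w_j$, we obtain
$$c_{l+1}(i,j+1)=c_{l+1}(i,j)+(w_{i+j-l}-w_j)\,c_l(i,j)\qquad(0\le l\le i).$$
The first term accounts for the placements with no rook in the new column $q=j$. Now take a placement of $l$ rooks in the first $j$ columns, and add a rook $(p,j)$ in one of the $i-l$ free rows. The statistic $\sw$ of the old rooks does not change. The number $p-\sw(p,j)$ counts the free rows below $p$, so it takes each of the values $0,\ldots,i-l-1$ exactly once. The new rook therefore contributes
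$$m_j+m_{j+1}+\cdots+m_{j+i-l-1}=w_{i+j-l}-w_j,$$
as required.
\end{proof}

For example, $c_1(i,j)=\sum_{p<i,\,q<j}m_{p+q}$ and $c_2(2,2)=m_0m_1+m_1^2$. When $m_k$ is a geometric sequence, \eqref{eq:rook} reduces to the familiar $q$-count of rook placements on a rectangle.

We call a symmetric matrix \emph{$\x$-semidefinite} if it is a finite sum $\sum_\gamma\x^\gamma P_\gamma$ of real positive semidefinite matrices $P_\gamma$ multiplied by monomials. The following lemma is the key step of the paper.

\begin{lemma}\label{le:psd}
Suppose that the increments $m_k$ have the form \eqref{eq:bern}. Then for all $l$ and $r$, the matrix $(c_l(i,j))_{0\le i,j<r}$ is $\x$-semidefinite.
\end{lemma}

\begin{proof}
Label the rooks by $1,\ldots,l$. A labelled placement is a pair of sequences $\bp=(p_1,\ldots,p_l)$ and $\bq=(q_1,\ldots,q_l)$, each with distinct entries. For $\bu=(u_1,\ldots,u_l)$ put
$$W_\bu(\bp,\bq)=\prod_{s=1}^lu_s^{\,p_s+q_s-\sw(p_s,q_s)},\qquad
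C_\bu(i,j)=\sum_{\bp,\bq}W_\bu(\bp,\bq),$$
where the sum is over those $\bp$ with all entries less than $i$ and those $\bq$ with all entries less than $j$. By \eqref{eq:bern} and \eqref{eq:rook},
$$c_l(i,j)=\frac1{l!}\sum_{\gamma_1,\ldots,\gamma_l}\x^{\gamma_1+\cdots+\gamma_l}\int_{[0,1]^l}C_\bu(i,j)\,d\nu_{\gamma_1}(u_1)\cdots d\nu_{\gamma_l}(u_l).$$
So it suffices to show that $C_\bu$ is positive semidefinite for each $\bu\in[0,1]^l$. Its entries are polynomials in $\bu$, so by continuity we may assume that $\bu\in(0,1]^l$. Then
\begin{equation}\label{eq:W}
W_\bu(\bp,\bq)=\prod_su_s^{p_s}\cdot\prod_su_s^{q_s}\cdot\prod_{s<t}\omega_{st}(\bp,\bq),
\end{equation}
where
$$\omega_{st}(\bp,\bq)=\begin{cases}
u_t^{-1}&\text{if $p_s<p_t$ and $q_s<q_t$},\\
u_s^{-1}&\text{if $p_s>p_t$ and $q_s>q_t$},\\
1&\text{otherwise}.
\end{cases}$$
Thus $\omega_{st}(\bp,\bq)$ is the entry of
$$\begin{pmatrix}u_t^{-1}&1\\1&u_s^{-1}\end{pmatrix}$$
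in the row determined by the sign of $p_t-p_s$ and the column determined by the sign of $q_t-q_s$. This $2\times2$ matrix is positive semidefinite because $0<u_su_t\le1$. Hence each $\omega_{st}$ is a positive semidefinite kernel in $(\bp,\bq)$. By \eqref{eq:W} and the Schur product theorem, so is $W_\bu$.

Finally, $C_\bu=EW_\bu E^{T}$, where $E(i,\bp)$ equals $1$ if all the entries of $\bp$ are less than $i$, and equals $0$ otherwise. This proves the lemma.
\end{proof}

\begin{remark}
Up to a diagonal scaling, the kernel $\prod_{s<t}\omega_{st}$ is the Gram matrix of the deformed Fock space of Bo\.zejko and Speicher \cite{BS} with parameters $q_{st}=\sqrt{u_su_t}$. Its positivity is a special case of their theorem. What Lemma~\ref{le:rook} adds is that this kernel governs the multiplication of Newton polynomials.
\end{remark}

\section{Hankel minors of the row polynomials}\label{sec:hankel}

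We begin with three standard tools. Let $L$ be a linear functional on polynomials in $\xi$. We write $L^{\otimes r}$ for the functional that applies $L$ separately in each of the variables $\xi_1,\ldots,\xi_r$. Expanding the determinants gives Andr\'eief's identity
\begin{equation}\label{eq:andreief}
\det\bigl(L(f_sg_t)\bigr)_{s,t=1}^r=\frac1{r!}L^{\otimes r}\bigl(\det(f_s(\xi_t))\det(g_s(\xi_t))\bigr).
\end{equation}
Let $V=\prod_{s<t}(\xi_t-\xi_s)$. If $i_1<\cdots<i_r$, then $\det(\xi_t^{i_s})=Vs_\lambda$, where $s_\lambda$ is a Schur polynomial and $\lambda_1=i_r-r+1$, see \cite[\S7.15]{St}. Hence a minor of the Hankel matrix $(L(\xi^{i+j}))$ has the form
\begin{equation}\label{eq:minor}
\frac1{r!}L^{\otimes r}(V^2s_\lambda s_\mu),
\end{equation}
and its width is $\lambda_1+\mu_1$.

\begin{lemma}\label{le:mixed}
The determinant of an $\x$-semidefinite matrix lies in $\R_+[\x]$.
\end{lemma}

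\begin{proof}
Write the matrix as $\sum_e\x^{\gamma_e}v_ev_e^T$ with real column vectors $v_e$. By the Cauchy--Binet formula, its determinant is $\sum_{e_1<\cdots<e_r}\x^{\gamma_{e_1}+\cdots+\gamma_{e_r}}\det(v_{e_1},\ldots,v_{e_r})^2$.
\end{proof}

\begin{lemma}\label{le:output}
Let $P=(P(i,j))_{i,j\ge0}$ be an $\x$-TP matrix with finitely many nonzero entries in each row. Then $O=(P^n(0,j))_{n,j\geq0}$ is $\x$-TP.
\end{lemma}

\begin{proof}
This is well known \cite{PSZ}. Placing the row $(1,0,0,\ldots)$ on top of $P$ gives an $\x$-TP matrix $P'$. If $O_n$ consists of the first $n$ rows of $O$, then $O_{n+1}=(1\oplus O_n)P'$. The result follows by induction and the Cauchy--Binet formula.
\end{proof}

A bidiagonal matrix with entries in $\R_+[\x]$ is $\x$-TP. So Lemma~\ref{le:output} and \eqref{eq:S} show that $(S(n,k))$ is $\x$-TP whenever the weights lie in $\R_+[\x]$.

\subsection{Proof of Theorem~\ref{th:main}}
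Combining \eqref{eq:minor} with a Gram expansion whose kernels do not depend on the variables is also the plan followed by Zhu \cite{Zhu26}. In his setting the expansion comes from a Poisson process. Here it comes from Lemma~\ref{le:psd}.

(i) Let $N^{(d)}_k$ be the Newton polynomials of the weights $w_d,w_{d+1},\ldots$, and let $c_l^{(d)}$ be their linearization coefficients. The increments of these weights have the form \eqref{eq:bern}, with $u^d\,d\nu_\gamma$ in place of $d\nu_\gamma$. So Lemma~\ref{le:psd} applies to $c_l^{(d)}$ for every $d$.

Fix $d$ and the order $r$, and define $L$ by $L(N_k^{(d)})=a_ky^k$. By \eqref{eq:newton}, we have $L(\xi^n)=B_n^{(d)}(y;\ba)$. For a polynomial $f$, put
$$M(f)=\bigl(L(fN_i^{(d)}N_j^{(d)})\bigr)_{0\le i,j<r},\qquad D=\diag(1,y,\ldots,y^{r-1}).$$
We claim that for $0\le\kappa\le d$,
\begin{equation}\label{eq:claim}
D^{-1}M(\xi^\kappa)D^{-1}\quad\text{is $\{\x,y,y^{-1}\}$-semidefinite.}
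\end{equation}

For $0\le p\le d$, let
$$F_p=(\xi-w_{d-1})\cdots(\xi-w_{d-p})=N_p^{(d-p)} .$$
Apply \eqref{eq:newton} with the weights $w_{d-1},w_{d-2},\ldots,w_0$, which lie in $\R_+[\x]$. It shows that $\xi^\kappa$ is a combination of $F_0,\ldots,F_\kappa$ with coefficients in $\R_+[\x]$. So it suffices to prove \eqref{eq:claim} with $F_p$ in place of $\xi^\kappa$.

We have $N^{(d-p)}_{p+k}=F_pN_k^{(d)}$. Write \eqref{eq:lin} for the product $N^{(d-p)}_{p+i}N^{(d-p)}_{p+j}$ and divide by $F_p$. This gives
$$F_pN_i^{(d)}N_j^{(d)}=\sum_{l=0}^{p+\min(i,j)}c_l^{(d-p)}(p+i,p+j)\,N^{(d)}_{p+i+j-l}.$$
Applying $L$, we get
$$D^{-1}M(F_p)D^{-1}=\sum_{l\geq0}y^{p-l}\Bigl(a_{p+i+j-l}\,c_l^{(d-p)}(p+i,p+j)\Bigr)_{0\le i,j<r}.$$
Fix $l$ and let $i_0=\max(l-p,0)$. The entries of the $l$-th matrix are zero unless $i,j\geq i_0$. On that range, $(a_{p+i+j-l})$ is a Hankel matrix of $\ba$ whose first index is $p+2i_0-l\geq0$. It is positive semidefinite because $\ba$ is a Stieltjes moment sequence. By Lemma~\ref{le:psd} and the Schur product theorem, the $l$-th matrix is $\x$-semidefinite. This proves \eqref{eq:claim}.

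Now consider a minor \eqref{eq:minor} of width at most $d$. The product $s_\lambda s_\mu$ is a sum of monomials $\xi_1^{\kappa_1}\cdots\xi_r^{\kappa_r}$ with nonnegative coefficients, and each $\kappa_s$ is at most $\lambda_1+\mu_1\le d$. For such a monomial, apply \eqref{eq:andreief} to the functional $f\mapsto\sum_st_sL(\xi^{\kappa_s}f)$, where $t_1,\ldots,t_r$ are new indeterminates. Since $\det(N^{(d)}_{s-1}(\xi_t))=V$ and $V^2$ is symmetric, we find
$$L^{\otimes r}\bigl(V^2\xi_1^{\kappa_1}\cdots\xi_r^{\kappa_r}\bigr)=[t_1\cdots t_r]\,\det\Bigl(\sum_{s=1}^rt_sM(\xi^{\kappa_s})\Bigr).$$
By \eqref{eq:claim} and Lemma~\ref{le:mixed}, the right-hand side belongs to $\R_+[\x,y,y^{-1}]$. The minor is a polynomial in $y$, so it lies in $\R_+[\x,y]$.

(ii) The case $n=0$ is part (i) with $d=0$. Let $\ba'=\{a_{k+1}\}_{k\geq0}$, which is again a Stieltjes moment sequence. Since $w_0=0$, we have
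$$B_{n+1}(y;\ba)=y\,B_n^{(1)}(y;\ba').$$
So the cases $n=1$ and $n=2$ follow from part (i) with $d=1$, applied to minors of widths $0$ and $1$.\qed

\medskip

For example, \eqref{eq:rook} gives, for arbitrary weights,
$$\det\bigl(B_{i+j}(y)\bigr)_{0\le i,j\le2}=(m_0m_2-m_1^2)\,y^4+m_0m_1(m_0+m_1)\,y^3 .$$

\subsection{Proof of Theorem~\ref{th:class}}
The implication (i)$\Rightarrow$(ii) is contained in Theorem~\ref{th:main}, and (iii)$\Rightarrow$(iv) is trivial.

Assume (ii), and take $a_k=1+\varepsilon k!$ with $\varepsilon>0$. The determinant in (ii) has leading coefficient $\det(a_{n+i+j})>0$, so it is strictly positive for $y>0$. Hence $\{B_n(y;\ba)\}_n$ is a Stieltjes moment sequence for every $y>0$. By Stieltjes' theorem, this property is preserved under termwise limits. Letting $\varepsilon\to0$ gives (iii), the case $y=0$ being obvious.

Assume (iv), and put $b_n=y^{-n}B_n(y)$. Since $S(n,n-1)=w_0+\cdots+w_{n-1}$, as $y\to\infty$ we have
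\begin{equation}\label{eq:b}
b_n=1+O(y^{-1}),\qquad b_{n+2}-2b_{n+1}+b_n=m_ny^{-1}+O(y^{-2}).
\end{equation}
For $y$ in the given unbounded set, write $b_n=\int_0^\infty u^n\,d\sigma_y(u)$. Then
$$y(b_{n+2}-2b_{n+1}+b_n)=\int_0^\infty u^n\,y(u-1)^2\,d\sigma_y(u)$$
is a Stieltjes moment sequence. So is its limit, that is, $m_n=\int_0^\infty u^n\,d\nu(u)$ for a positive measure $\nu$. If $\nu$ gave positive mass to $(1,\infty)$, then $m_n$ would grow exponentially, contrary to the hypothesis. This proves (i).\qed

\begin{remark}
Without the growth hypothesis, the last argument still shows that $\{m_k\}$ must be a Stieltjes moment sequence. This condition is not sufficient. Take $m_k=2^{-k}+3^k$, so that $w_k=\frac32-2\cdot2^{-k}+\frac12\cdot3^k$.

For $n\geq2$, the coefficients of $1$, $y^{-1}$ and $y^{-2}$ in $b_n$ are combinations of the sequences $n^e\theta^n$ with $e\le2$ and $\theta\in\{1,\frac12,3,\frac14,9\}$, apart from one extra term. That term occurs in
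$$S(n,n-2)=\frac12\Bigl(\sum_{k\le n-2}w_k\Bigr)^2+\frac12\sum_{k\le n-2}w_k^2$$
and equals $-(3/2)^{n-1}$. Let $f(u)=u\prod_\theta(u-\theta)^2$ and write $f(u)^2=\sum_nf_nu^n$. Then
$$y^2\sum_nf_nb_n\longrightarrow-\tfrac23f(3/2)^2<0\qquad(y\to\infty).$$
So $\{B_n(y)\}_n$ is not a moment sequence for large $y$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:three}}
In the matrix $(b_{n+i+j})_{0\le i,j\le2}$, take differences of consecutive rows and of consecutive columns. By \eqref{eq:b}, the corner entry becomes $1+O(y^{-1})$, and the other entries of the first row and column become $O(y^{-1})$. The remaining block becomes $y^{-1}(m_{n+i+j})_{0\le i,j\le1}+O(y^{-2})$. Hence
$$\det\bigl(B_{n+i+j}(y)\bigr)_{0\le i,j\le2}=(m_nm_{n+2}-m_{n+1}^2)\,y^{3n+4}+\text{lower terms},$$
and the condition is necessary.

Conversely, assume the condition. Then either every $m_k$ is positive, or $m_k=0$ for all $k\geq1$. In both cases $m_pm_{q+1}\geq m_{p+1}m_q$ for $p<q$.

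Define $L$ by $L(N_k)=y^k$. By \eqref{eq:minor} and the Littlewood--Richardson rule, every Hankel minor of order $r$ is a nonnegative combination of minors with rows $0,\ldots,r-1$ (this reduction is also used in \cite{GD}). Expand each column by \eqref{eq:newton}, and note that $L(\xi^iN_k)=y^kB_i^{(k)}(y)$. Since $(S(n,k))$ is totally positive, the Cauchy--Binet formula reduces the problem to showing that
$$\Phi_r=\det\bigl(B_{s-1}^{(k_t)}(y)\bigr)_{s,t=1}^r\in\R_+[y]\qquad(k_1<\cdots<k_r,\ r\le3).$$
We have
$$B_0^{(k)}=1,\qquad B_1^{(k)}=y+w_k,\qquad B_2^{(k)}=(y+w_k)^2+m_ky .$$
Therefore $\Phi_1=1$, $\Phi_2=w_{k_2}-w_{k_1}$, and
$$\Phi_3=\prod_{s<t}(w_{k_t}-w_{k_s})+y\sum_{k_1\le p<k_2\le q<k_3}(m_pm_{q+1}-m_{p+1}m_q).$$
All three lie in $\R_+[y]$.\qed

\subsection{An open problem}
Theorems~\ref{th:main} and~\ref{th:three} suggest that the restriction on the width comes only from our method.

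\begin{conjecture}
If the weights are Bernstein and $\ba$ is a Stieltjes moment sequence, then the matrix $(B_{i+j}(y;\ba))_{i,j\geq0}$ is $y$-totally positive.
\end{conjecture}

\section{Jacobi-Stirling polynomials and zeros of Bessel functions}\label{sec:bessel}

In this section $w_k=k(k+z)$ with $z>-1$, so that $0=w_0<w_1<\cdots$. We write $(c)_k=c(c+1)\cdots(c+k-1)$. The first lemma is a form of Neumann's expansion of a power in Bessel functions.

\begin{lemma}\label{le:neumann}
For $y>0$ we have $B_n(y)=\sum_{k\geq0}\rho_kw_k^n$, where
$$\rho_k=\frac{y^k}{k!\,(k+z)_k}\sum_{l\geq0}\frac{(-y)^l}{l!\,(2k+z+1)_l}$$
is a positive multiple of $J_{z+2k}(2\sqrt y)$. Moreover, $\sum_k|\rho_k|e^{t\sqrt{w_k}}<\infty$ for all real $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:newton}, $S(n,j)$ is the divided difference of $\xi^n$ at $w_0,\ldots,w_j$. This includes the case $j>n$, where both are zero. Since $w_k-w_i=(k-i)(k+i+z)$, we get
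$$S(n,j)=\sum_{k+l=j}\frac{(-1)^l\,w_k^n}{k!\,(k+z)_k\;l!\,(2k+z+1)_l}.$$
Multiply by $y^j$ and sum over $j$. We have $(2k+z+1)_l\geq(z+1)_l$, and $(k+z)_k\geq(1+z)(k-1)!$ for $k\geq1$. So the double series converges absolutely, and $|\rho_k|=O(ky^k/k!^2)$. This gives the formula and the last assertion. The inner sum in $\rho_k$ equals $\Gamma(\nu+1)y^{-\nu/2}J_\nu(2\sqrt y)$ with $\nu=z+2k$.
\end{proof}

\begin{lemma}\label{le:zeros}
Let $\tau>0$. Then $J_{z+2k}(\tau)\geq0$ for all $k\in\N$ if and only if $\tau\le j_{z,1}$.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Chapter~15]{Wa}. For $\nu>-1$, the positive zeros of $J_\nu$ are simple, $J_\nu$ is positive on $(0,j_{\nu,1})$, and
$$j_{\nu,1}<j_{\nu+1,1}<j_{\nu,2}<j_{\nu+1,2}.$$
Also, $j_{\nu,1}\to\infty$ as $\nu\to\infty$. The ``if'' part follows at once.

For the converse, evaluate the recurrence $J_\nu(\tau)+J_{\nu+2}(\tau)=2(\nu+1)\tau^{-1}J_{\nu+1}(\tau)$ at $j_{\nu,2}$, where $J_{\nu+1}$ is negative. We get $J_{\nu+2}(j_{\nu,2})<0$, and so $j_{\nu+2,1}<j_{\nu,2}$. Now let $\tau>j_{z,1}$, and let $\nu$ be the largest element of $z+2\N$ with $j_{\nu,1}<\tau$. Then $j_{\nu,1}<\tau\le j_{\nu+2,1}<j_{\nu,2}$, whence $J_\nu(\tau)<0$.
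\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:bessel}}]
The case $y=0$ is trivial. If $0<y\le j_{z,1}^2/4$, the two lemmas show that $\sum_k\rho_k\delta_{w_k}$ is a positive measure with moments $B_n(y)$.

Conversely, let $\sigma$ be a positive measure on $[0,\infty)$ with moments $B_n(y)$. By monotone convergence and Lemma~\ref{le:neumann}, for real $t$,
$$\int\cosh(t\sqrt\xi)\,d\sigma(\xi)=\sum_{n\geq0}B_n(y)\frac{t^{2n}}{(2n)!}=\sum_{k\geq0}\rho_k\cosh(t\sqrt{w_k})<\infty .$$
By dominated convergence, the same identity holds with $it$ in place of $t$. A finite signed measure on $[0,\infty)$ is determined by its cosine transform, so $\sigma=\sum_k\rho_k\delta_{w_k}$. Thus every $\rho_k$ is nonnegative, and Lemma~\ref{le:zeros} gives $2\sqrt y\le j_{z,1}$.
\end{proof}

\begin{remark}
The threshold is about $1.446$ for the central factorial numbers and about $3.670$ for the Legendre-Stirling numbers. Since $\{y^k\}_k$ is a Stieltjes moment sequence, there is no $z>-1$ for which the Jacobi-Stirling transformation considered in \cite[Conjecture~4.1]{LZ} preserves the class of Stieltjes moment sequences.
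\end{remark}

\section{PF properties of the rows}\label{sec:PF}

Our tool is the following result of Chen, Fu and Ruan \cite[Theorem~1.3]{CFR} on left production matrices. We include a proof because we need it for polynomial entries.

\begin{lemma}\label{le:CFR}
Let $A$ and $Q$ be lower triangular matrices with $A=Q\,(1\oplus A)$. If $Q$ is $\x$-TP, then every row of $A$ is an $\x$-PF sequence, and $(A(n,n-k))_{n,k\geq0}$ is $\x$-TP.
\end{lemma}

\begin{proof}
Let $Q_n$ be the leading block of $Q$ of size $n+1$. The hypothesis says that $A(i,0)=Q(i,0)$ and $A(i,k)=\sum_{j\geq1}Q(i,j)A(j-1,k-1)$ for $k\geq1$.

Fix $n$. Given $f_0,\ldots,f_T$, define vectors $v_t$ of length $n$ and scalars $g_t$ by $v_0=0$ and
$$\binom{v_{t+1}}{g_t}=Q_n\binom{f_t}{v_t}.$$
By induction on $t$, coordinate $i$ of the left-hand side is $\sum_kA(i,k)f_{t-k}$, for $0\le i\le n$. In particular, $g_t=\sum_kA(n,k)f_{t-k}$. The step
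$$(f_T,\ldots,f_t,v_t,g_{t-1},\ldots,g_0)\longmapsto(f_T,\ldots,f_{t+1},v_{t+1},g_t,\ldots,g_0)$$
is given by a matrix of the form $I\oplus Q_n\oplus I$, which is $\x$-TP. So the matrix taking $(f_T,\ldots,f_0)$ to $(g_T,\ldots,g_0)$ is a submatrix of a product of $\x$-TP matrices. Reversing the order of both rows and columns preserves the minors. Hence the $n$-th row of $A$ is $\x$-PF.

For the reversed triangle, let $f_0,\ldots,f_n$ be given. We define row vectors $v_t$ of length $t+1$ for $t=n,n-1,\ldots,0$, starting from $v_n=(0,\ldots,0,f_n)$. Write $v_tQ_t=(g_t,v')$, and for $t\geq1$ obtain $v_{t-1}$ by adding $f_{t-1}$ to the last entry of $v'$. Iterating the hypothesis gives
$$A(i,k)=\sum_{j_1,\ldots,j_k\geq1}Q(i,j_1)Q(j_1-1,j_2)\cdots Q(j_k-1,0),$$
so that $g_t=\sum_{i\geq t}f_iA(i,i-t)$. The vector $(g_n,\ldots,g_{t+1},v_t,f_{t-1},\ldots,f_0)$ is updated in two steps. First it is multiplied by $I\oplus Q_t\oplus I$, and then two adjacent coordinates are replaced by their sum. Both steps have $\x$-TP matrices, and we conclude as before.
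\end{proof}

Fix $\delta$, and let $S_{\alpha,\beta}$ denote the triangle with weights $(\alpha+k\delta)(\beta+k\delta)$. The next lemma shifts this sequence of weights by half a step.

\begin{lemma}\label{le:half}
Suppose that $\alpha'+\beta'=\alpha+\beta+\delta$, and that $\beta$, $\alpha'-\alpha$, $\alpha'-\beta$, $\beta'-\alpha$ and $\beta'-\beta$ lie in $\R_+[\x]$. Then $S_{\alpha',\beta'}=KS_{\alpha,\beta}$ for a lower triangular $\x$-TP matrix $K$.
\end{lemma}

\begin{proof}
Let $R=\R[\x]$ and let $s$ be a new indeterminate. Put
$$c=\alpha+\beta,\qquad\xi=(s+\alpha)(s+\beta),\qquad\xi'=(s+\alpha')(s+\beta').$$
The Newton polynomials of the two triangles, evaluated at $\xi$ and at $\xi'$ respectively, are
$$N_k=\prod_{i=0}^{k-1}(s-i\delta)(s+c+i\delta),\qquad N_k'=\prod_{i=0}^{k-1}(s-i\delta)(s+c+(i+1)\delta).$$
We have $R[s]=R[\xi]\oplus sR[\xi]$. Let $\pi$ be the projection onto the first summand. For $k\geq1$,
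$$N_k'=N_k+k\delta\,s\,\frac{N_k}{s(s+c)} .$$
The last fraction lies in $R[\xi]$, because $s(s+c)=\xi-\alpha\beta$ is the first factor of $N_k$. Hence $\pi(N_k')=N_k$ for all $k\ge0$.

Define $K$ by $\pi(\xi'^{\,n})=\sum_{j\le n}K(n,j)\xi^j$. Applying $\pi$ to $\xi'^{\,n}=\sum_kS_{\alpha',\beta'}(n,k)N_k'$ and using \eqref{eq:newton}, we obtain $S_{\alpha',\beta'}=KS_{\alpha,\beta}$.

It remains to show that $K$ is $\x$-TP. Consider the basis $\phi_{2j}=\xi^j$, $\phi_{2j+1}=(s+\beta)\xi^j$ of $R[s]$ over $R$. For $e\in\{\alpha',\beta'\}$,
$$(s+e)\phi_{2j}=\phi_{2j+1}+(e-\beta)\phi_{2j},\qquad(s+e)\phi_{2j+1}=\phi_{2j+2}+(e-\alpha)\phi_{2j+1}.$$
So the matrix of multiplication by $\xi'$ is a product of two bidiagonal matrices with entries in $\R_+[\x]$. By Lemma~\ref{le:output}, the matrix $O$ defined by $\xi'^{\,n}=\sum_jO(n,j)\phi_j$ is $\x$-TP. Since $\pi(\phi_{2j})=\xi^j$ and $\pi(\phi_{2j+1})=\beta\xi^j$, we have
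$$K(n,j)=O(n,2j)+\beta\,O(n,2j+1).$$
By multilinearity, each minor of $K$ is a combination of minors of $O$ with coefficients in $\R_+[\x]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:PF}}]
The hypotheses imply that $\delta$ and $e=(\alpha+\beta+\delta)/2$ lie in $\R_+[\x]$. Apply Lemma~\ref{le:half} to pass from $(\alpha,\beta)$ to $(e,e)$, and again to pass from $(e,e)$ to $(\alpha+\delta,\beta+\delta)$. In both steps, each of the four differences equals $(\delta+\alpha-\beta)/2$ or $(\delta+\beta-\alpha)/2$. So
\begin{equation}\label{eq:M}
S_{\alpha+\delta,\beta+\delta}=M\,S_{\alpha,\beta}
\end{equation}
with $M$ lower triangular and $\x$-TP.

The left-hand side of \eqref{eq:M} is the triangle with weights $w_1,w_2,\ldots$. The identity
$$h_j(w_0,\ldots,w_k)=w_0h_{j-1}(w_0,\ldots,w_k)+h_j(w_1,\ldots,w_k)$$
therefore gives $S_{\alpha,\beta}=G\,(1\oplus S_{\alpha+\delta,\beta+\delta})$, where $G$ is the lower triangular matrix with entries $w_0^{\,i-j}$. Each leading block of $G$ is a product of bidiagonal matrices with entries $0$, $1$ and $w_0=\alpha\beta$, so $G$ is $\x$-TP. Thus $S_{\alpha,\beta}=Q\,(1\oplus S_{\alpha,\beta})$ with the $\x$-TP matrix $Q=G\,(1\oplus M)$. Lemma~\ref{le:CFR} completes the proof.
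\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:PF}}]
For (i), take $\delta=1$, $\alpha=z$ and $\beta\in\{z,z+1\}$.

For (ii), take $\delta=\alpha=x_1+x_2$ and $\beta=2x_1$. Then $\delta+\alpha-\beta=2x_2$, $\delta+\beta-\alpha=2x_1$, and
$$S_{\alpha,\beta}(n,k)=(x_1+x_2)^{2(n-k)}\JS(n+1,k+1;z).$$
Placing a zero in front of an $\x$-PF sequence preserves the property, so (ii) follows.

For (iii), set $x_1=(1+z)/2$ and $x_2=(1-z)/2$. The matrix $(\JS(n,n-k;z))$ is the reversal of $S_{\alpha,\beta}$ with the row $(1,0,0,\ldots)$ placed on top, so it is totally positive.
\end{proof}

\begin{remark}
This method cannot answer the question of Lin and Zeng in its original form. For the weights $w_k=k(k+z-1)$, the matrix $M$ in \eqref{eq:M} has the entry
$$M(6,1)=\sum_{k=1}^6(-1)^{k-1}w_1\cdots w_{k-1}\,h_{6-k}(w_1,\ldots,w_{k+1})=32-16z+O(z^2),$$
which does not lie in $\R_+[z]$.
\end{remark}

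\end{document}
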